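\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[parfill]{parskip}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate,1]{label={(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ends}{\operatorname{ends}}
\newcommand{\df}{\operatorname{def}}

\title{A dichotomy for linear-time exploration of temporal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{Temporal Exploration} problem, an agent has to visit every vertex of a graph whose edges change over time. When every snapshot is connected and the underlying graph is sparse, $O(n\log^3 n)$ steps suffice. Linear time has been known only under much stronger assumptions, most generally when each snapshot misses a bounded number of edges of a fixed spanning tree.

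We determine exactly which subdivision-closed classes of underlying graphs can be explored in linear time. They are the classes whose bonds have bounded size, or equivalently, those that exclude some $K_{2,t}$ as a minor. If the class is also minor-closed, then its exploration time is either $O(n)$ or $\Omega(n\log n)$.

We also show that the $O(nk\log k)$ bound for $k$-edge-deficient temporal graphs remains true when $k$ edges may be missing \emph{in every block} of the underlying graph at once. In particular, always-connected temporal cacti can be explored in $O(n)$ steps, which improves the $O(n\log n/\log\log n)$ bound of Ilcinkas and Wade to the optimal order.
\end{abstract}

\section{Introduction}

A temporal graph is a sequence of graphs, called snapshots, on one set of $n$ vertices. In the \emph{Temporal Exploration} problem of Michail and Spirakis~\cite{MS16}, an agent who knows this sequence must visit all vertices. In each step it either waits or crosses one edge of the current snapshot. We consider \emph{always-connected} temporal graphs, in which all snapshots are connected. Their worst-case exploration time is $\Theta(n^2)$~\cite{EHK21}, whereas a static graph needs only $O(n)$ steps.

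For sparse graphs the difference is now known to be polylogarithmic. Improving on Bastide et al.~\cite{BGMRS25}, Meintrup~\cite{Mei26} proved that $O(n\log^3 n)$ steps suffice if the snapshots have bounded degree or the underlying graph has $O(n)$ edges. Some loss is unavoidable, since $\Omega(n\log n)$ steps can be necessary for planar underlying graphs of bounded degree~\cite{EHK21,AGMZ22}; see also~\cite{Car26}. These results do not say when the loss disappears.

Linear bounds were first obtained for cycles and for cycles with a bounded number of chords~\cite{EHK21,Tag20,AGMZ22}. Erlebach and Spooner~\cite{ES22} then studied \emph{$k$-edge-deficient} temporal graphs, whose snapshots miss at most $k$ edges, and proved bounds of $O(kn\log n)$ and $\Omega(n\log k)$. Lahtin and Zamaraev~\cite{LZ26} obtained the upper bound $O(nk\log k)$, assuming only that each snapshot misses at most $k$ edges of a fixed spanning tree. They pointed to the lack of a structural explanation of linear-time exploration, and asked whether it is possible under weaker notions of stability.

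All these linear bounds limit the total number of disruptions in a snapshot. The simplest underlying graphs without such a limit are the \emph{cacti}, in which every edge lies on at most one cycle. A connected snapshot of a cactus can miss an edge of each of its $\Theta(n)$ cycles. Ilcinkas, Klasing and Wade~\cite{IKW14} explored temporal cacti in $2^{O(\sqrt{\log n})}n$ steps, and Ilcinkas and Wade~\cite{IW21} improved this to $O(n\log n/\log\log n)$, the best bound we are aware of.

We prove linear bounds that allow linearly many simultaneous disruptions. For classes of underlying graphs that are closed under subdivision, we show that these bounds cover every class that admits a linear bound at all.

\subsection{Our contribution}

Let $\cG=\langle G_1,\dots,G_L\rangle$ be a temporal graph. Its \emph{underlying graph} is the union of its snapshots. All graphs are simple, and we always count time steps, including those spent waiting. An upper bound of $\tau$ steps means that, if the lifetime $L$ is at least $\tau$, then $\cG$ can be explored from any vertex within the first $\tau$ steps.

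A \emph{block} of a graph is a maximal $2$-connected subgraph or a bridge. A \emph{bond} of a connected graph $G$ is the set of edges between $X$ and $Y$, where $(X,Y)$ partitions $V(G)$ and both $G[X]$ and $G[Y]$ are connected. The bonds of a disconnected graph are those of its components.

A class $\cC$ of connected graphs is \emph{linearly explorable} if there is a constant $c$ such that every $n$-vertex always-connected temporal graph with underlying graph in $\cC$ can be explored in $cn$ steps. It is \emph{subdivision-closed} if subdividing an edge of a member always gives a member. Membership in such a class restricts the shape of a network but places no upper limit on the lengths of its links. Examples are cacti, series-parallel graphs and planar graphs.

\begin{theorem}\label{th:dichotomy}
For a subdivision-closed class $\cC$ of connected graphs, the following are equivalent:
\begin{enumerate}
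\item $\cC$ is linearly explorable;
\item the bonds of the graphs in $\cC$ have bounded size;
\item for some $t$, no graph in $\cC$ has a $K_{2,t}$ minor.
\end{enumerate}
If these conditions fail and $\cC$ is also closed under taking connected minors, then its worst-case exploration time is $\Omega(n\log n)$.
\end{theorem}

The hard direction is the following upper bound, which needs no closure assumption.

\begin{theorem}\label{th:bond}
Let $b\ge2$, and let $\cG$ be an always-connected temporal graph on $n$ vertices. If every bond of its underlying graph has at most $b$ edges, then $\cG$ can be explored in $2^{O(b^4\log b)}\,n$ steps.
\end{theorem}

Our method also answers the question of~\cite{LZ26} on weaker notions of stability. We call $\cG$ \emph{locally $k$-edge-deficient} if its underlying graph has a spanning tree $T$ such that every snapshot misses at most $k$ edges of $T$ in each block.

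\begin{theorem}\label{th:local}
Let $k\ge1$. Every always-connected locally $k$-edge-deficient temporal graph on $n$ vertices can be explored in $O(nk\log(2k))$ steps.
\end{theorem}

This is the bound that~\cite{LZ26} gives when $k$ limits the number of missing tree edges in the whole graph. Here that number may be linear in $n$, even for $k=1$. A connected snapshot of a cactus misses at most one edge of each block, so we obtain the following.

\begin{corollary}\label{cor:cactus}
Every always-connected temporal graph whose underlying graph is an $n$-vertex cactus can be explored in $O(n)$ steps.
\end{corollary}

Theorem~\ref{th:bond} also covers graphs in which a single block can lose linearly many edges. An example is a cycle whose edges are all replaced by cycles; its bonds have at most four edges. All our schedules can be computed deterministically in polynomial time, provided that $b$ is fixed in Theorem~\ref{th:bond} and $T$ is given in Theorem~\ref{th:local}.

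\subsection{Proof outline}

Root the tree of blocks. From the point of view of one block, exploring a branch that hangs from it is a \emph{job}: the agent leaves from some vertex and returns a known number of steps later. The tree of blocks can be deep, so we cannot afford to lose a constant factor on the durations of these jobs. The proof has four steps.

\begin{enumerate}[label=\arabic*.]
\item \textbf{Jobs with a constant-factor loss.} We describe a block by a closed walk that is recursively divided into cells. If each cell has few disconnected subcells at any time, then jobs can be executed with a constant-factor loss (Section~\ref{sec:lossy}).

\item \textbf{Jobs with an additive loss.} The agent follows a rigid cyclic timetable from a random phase. When it meets a missing edge, it makes a detour and rejoins the timetable. The expected time spent on detours is linear in the size of the block, however long the jobs are. Only the work skipped during detours is passed to Step~1 (Section~\ref{sec:lossless}).

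\item \textbf{Interrupting jobs.} Step~2 has to split jobs. We show that splitting a branch costs at most the sum of the overheads along one path of blocks. These costs can be charged to disjoint paths with coefficient $1/2$, so the total overhead is linear (Section~\ref{sec:combine}).

\item \textbf{Bonds.} Small bonds give the cell structure needed in Step~1, while one large bond gives a hard instance (Section~\ref{sec:bonds}).
\end{enumerate}

Sending virtual agents around a fixed tour is an idea of earlier work~\cite{EHK21,ES22,LZ26}. In particular, Lahtin and Zamaraev combine one virtual agent from each of several epochs, and Step~1 is a recursive variant of their strategy. That strategy multiplies the exploration time by a constant, so applying it block by block would give a loss exponential in the depth of the tree of blocks. Steps~2 and~3 are what remove the dependence on this depth.

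\section{Exploration bound}\label{sec:bound}

Throughout this section, $\cG$ is always-connected with underlying graph $G$ on $n\ge2$ vertices. We repeat the last snapshot forever, which does not affect upper bounds. A path between two vertices of a block $B$ of $G$ cannot leave $B$. Hence $G_t[V(B)]$ is connected for every $t$. We use the following standard fact~\cite{MS16,EHK21}.

\begin{lemma}\label{lem:reach}
If $G_t[X]$ is connected for at least $|X|-1$ steps $t$ of a time interval, then during this interval the agent can move inside $X$ from any vertex of $X$ to any other.
\end{lemma}
\begin{proof}
Each such step enlarges the set of reachable vertices of $X$, until this set equals $X$.
\end{proof}

A \emph{nested walk} is a walk in $G$ together with a rooted ordered tree whose leaves are the edge traversals of the walk, in order. The nodes of the tree are called \emph{cells}, and we identify each cell with the subwalk formed by the leaves below it. Leaves are simply called \emph{edges}, and the other cells are \emph{composite}. Edges have height $0$, and a composite cell has height one more than its highest child.

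We write $|C|$ for the length of a cell $C$ and $V(C)$ for its vertex set, so $|V(C)|\le|C|+1$. The cell is \emph{broken} at step $t$ if $G_t[V(C)]$ is disconnected. In particular, an edge is broken exactly when it is absent. A nested walk is \emph{$k$-deficient} if, at every step, every cell has at most $k$ broken children.

For $k,d\ge1$, a \emph{$(k,d)$-tour} of a block $B$ is a closed $k$-deficient nested walk of height at most $d$ with vertex set $V(B)$. Its root is composite and is never broken. The main result of this section is the following.

\begin{theorem}\label{th:tours}
Suppose that every block $B$ of $G$ has a $(k,d)$-tour of length $\ell_B$. Then $\cG$ can be explored in $(2k)^{O(d^2)}\sum_B\ell_B$ steps. If $d=1$, then it can be explored in $O(k\log(2k))\cdot\sum_B\ell_B$ steps.
\end{theorem}

In the next two subsections we fix a block $B$ and a $(k,d)$-tour of it of length $\ell$. By Lemma~\ref{lem:reach}, the agent can \emph{reposition} between any two vertices of $B$ in $\ell$ steps, at any time.

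\subsection{Jobs with a constant-factor loss}\label{sec:lossy}

A \emph{job} consists of a vertex of $B$ and a positive integer \emph{duration}. The agent \emph{executes} it by staying at that vertex for that many consecutive steps. Different jobs need disjoint sets of steps. We insert each job into the tour as an additional leaf, next to an edge incident with its vertex and with the same parent. Jobs are never broken and do not count towards $|C|$. Let $\|C\|$ be $|C|$ plus the total duration of the jobs in $C$.

We need a selection lemma, which is a form of the moving-knife argument of Dubins and Spanier~\cite{DS61}.

\begin{lemma}\label{lem:select}
Given $p$ partitions of $\{1,\dots,m\}$, each into at most $p$ intervals, one can choose at most one interval from each partition so that the chosen intervals cover $\{1,\dots,m\}$.
\end{lemma}
\begin{proof}
Allowing empty intervals, let the $j$-th interval of partition $a$ be $(r_{a,j-1},r_{a,j}]$, where $0=r_{a,0}\le\dots\le r_{a,p}=m$. For $j=1,\dots,p$, let $a_j$ be a partition not used so far that maximizes $r_{a,j}$, and choose its $j$-th interval. For $j\ge2$, partition $a_j$ was available in round $j-1$, so $r_{a_j,j-1}\le r_{a_{j-1},j-1}$. By induction, the first $j$ choices cover $(0,r_{a_j,j}]$.
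\end{proof}

Put $p=4k+2$ and $q_0=c_0=0$, and for $h\ge1$ define
\[
q_h=p\,(q_{h-1}+1),\qquad c_h=4\,(q_{h-1}c_{h-1}+q_{h-1}+1).
\]
Then $q_h\le2p^h$ and $c_h=(2k)^{O(h^2)}$. A \emph{window} is an interval of time steps.

\begin{lemma}\label{lem:windows}
Let $C$ be a composite cell of height at most $h$. For any $q_h$ windows of $c_h\|C\|$ steps each, there are temporal walks inside $V(C)$, one in each window and with starting vertices of our choice, that together execute all jobs in $C$.
\end{lemma}
\begin{proof}
We use induction on $h$. Let $C_1,\dots,C_m$ be the children of $C$, and write $q=q_{h-1}$ and $c=c_{h-1}$. Put $\lambda_i=\|C_i\|$ if $C_i$ is an edge or a job, and $\lambda_i=2(qc+q+1)\|C_i\|$ if $C_i$ is composite. Then $N=\sum_i\lambda_i$ satisfies $2N\le c_h\|C\|$. A \emph{slot} for $C_i$ is an interval of $\lambda_i$ steps. We say that $C_i$ is \emph{blocked} in a slot if it is broken in more than half of its steps.

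Suppose that $C_i$ is not blocked in a slot. We claim that, during the slot, the agent can go from the first to the last vertex of $C_i$ and execute all jobs in $C_i$. This is clear for edges and jobs. For a composite child, divide an initial part of the slot into $q+1$ travel periods, separated by $q$ windows of $c\|C_i\|$ steps. Each travel period lasts until it contains $|C_i|$ steps in which $C_i$ is not broken. Altogether this uses at most $(q+1)|C_i|+qc\|C_i\|\le\lambda_i/2$ such steps, so it fits into the slot. The claim follows by applying the induction hypothesis to the windows and Lemma~\ref{lem:reach} to the travel periods.

Now consider one of the given windows. Choose $\theta\in\{0,\dots,N-1\}$ uniformly at random, and let the slot of $C_i$ begin $(\theta+\lambda_1+\dots+\lambda_{i-1})\bmod N$ steps after the start of the window. All slots lie in the first $2N$ steps of the window. Let $b_i$ be the number of these steps in which $C_i$ is broken, so that $\sum_ib_i\le2kN$. Any given step lies in the slot of $C_i$ with probability at most $\lambda_i/N$. By Markov's inequality, $C_i$ is blocked with probability at most $2b_i/N$. We can therefore fix $\theta$ so that at most $4k$ children are blocked.

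The slot of $C_{i+1}$ immediately follows the slot of $C_i$ for all but at most one $i$. Cut the sequence of children after this exceptional $i$ and after every blocked child. This gives at most $p$ \emph{runs} of consecutive children. By the claim, for any one run there is a walk in the window that executes the jobs of all its children, except possibly those of a blocked last child.

Do this for $p$ of the windows, and use Lemma~\ref{lem:select} to choose at most one run from each so that the chosen runs contain all children. At most $p$ blocked children remain. None of them is a job, and edges contain no jobs. For each composite one, apply the induction hypothesis to $q$ further windows, which are long enough because $c_h\ge c$. We have used at most $p+pq=q_h$ windows.
\end{proof}

\begin{lemma}\label{lem:lossy}
Starting at any time and at any vertex of $B$, the agent can execute any set of jobs of total duration $W$ within $\alpha W+\beta\ell$ steps. Here $\alpha,\beta$ are positive integers that depend only on $k$ and $d$, and
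\begin{enumerate}
\item $\alpha,\beta=(2k)^{O(d^2)}$ in general;
\item $\alpha=O(1)$ and $\beta=O(k\log(2k))$ if $d=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:windows} to the root, with $\ell$ steps for repositioning before each window. This takes at most
\begin{equation}\label{eq:lossy}
q_d\bigl(\ell+c_d(W+\ell)\bigr)
\end{equation}
steps, which proves (i).

For (ii), we may assume $k\le\ell$. Execute each job of duration at least $\ell$ on its own, which costs at most twice its duration. Let $W'$ denote the total duration of the jobs that currently remain. While $W'\ge8\ell$, perform the following round.

Give each edge of the tour one step and each remaining job its duration. This defines a cyclic timetable of period $N=W'+\ell$. Put $u=\lfloor N/(2k)\rfloor\ge N/(4k)$. Starting $2\ell$ steps after the beginning of the round, let a virtual agent follow the timetable for $u$ steps from a uniformly random phase. It tries to use an absent edge with probability at most $uk/N\le1/2$. Its expected number of edge steps is $u\ell/N\le u/9$, so it makes more than $u/2$ edge steps with probability at most $2/9$. Hence, for some phase, it meets no absent edge and spends at least $u/2$ steps on jobs.

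The real agent repositions to the starting vertex of this virtual agent, stays there for $\ell$ steps, follows it for $u$ steps, and stays for another $\ell$ steps. All remaining jobs are shorter than $\ell$, so it executes every job on which the virtual agent worked. The round takes $3\ell+u$ steps and decreases $W'$ by at least $u/2\ge W'/(8k)$.

If there is any round, then there are $O(k\ln(W/\ell))$ rounds, and their values of $u$ sum to at most $2W$. Since $k\ell\ln(W/\ell)\le k\ell\ln k+W$, the rounds take $O(W+k\ell\log(2k))$ steps. Once $W'<8\ell$, we finish in $O(k\ell)$ steps by~\eqref{eq:lossy}.
\end{proof}

\subsection{Jobs with an additive loss}\label{sec:lossless}

We first bound the cost of bypassing absent edges. A composite cell $C$ is \emph{bad at $t$} if it is broken in more than $|C|$ of the steps $t,\dots,t+2|C|-1$. For an edge $e$ of the tour, let $C(e,t)$ be the lowest composite cell containing $e$ that is not bad at $t$. It exists because the root is never bad. Put $\gamma=2d(12k)^d$.

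\begin{lemma}\label{lem:detours}
For every interval $I$ of at least $\ell$ steps,
\[
\sum_{t\in I}\ \sum_{e\text{ absent at }t}2\,|C(e,t)|\le\gamma\,\ell\,|I|,
\]
where $e$ ranges over the edge leaves of the tour.
\end{lemma}
\begin{proof}
We ignore jobs in this proof. For an edge $e$, let $F(e,t)$ be $1$ if $e$ is absent at $t$, and $0$ otherwise. For a composite cell $C$, let $S(C,t)$ be the sum of $F(C',t)$ over its children $C'$. Let $F(C,t)$ be $S(C,t)$ if $C$ is bad at $t$, and $0$ otherwise. At most $S(C,t)$ absent edges $e$ satisfy $C(e,t)=C$.

We show by induction on $h$ that every composite cell $C$ of height at most $h$ satisfies
\begin{equation}\label{eq:S}
\sum_{t\in J}S(C,t)\le(12k)^h\,|J|\qquad\text{for every interval $J$ with $|J|\ge|C|$.}
\end{equation}
Let $J^+$ be $J$ extended by $3|C|$ further steps. For a child $C'$, let $b(C')$ be the number of steps of $J^+$ in which $C'$ is broken. We claim that
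\begin{equation}\label{eq:F}
\sum_{t\in J}F(C',t)\le3\,(12k)^{h-1}\,b(C').
\end{equation}
This is clear if $C'$ is an edge. Otherwise, cover $J$ by consecutive chunks of $|C'|$ steps, each starting in $J$. If $C'$ is bad at some step of a chunk, then it is broken in more than $|C'|$ of the $3|C'|$ steps that begin with this chunk. These ranges lie in $J^+$, and every step belongs to at most three of them. So there are at most $3b(C')/|C'|$ such chunks. By induction, each of them contributes at most $(12k)^{h-1}|C'|$ to the left side of~\eqref{eq:F}. The other chunks contribute nothing, which proves~\eqref{eq:F}. Summing over the children and using $\sum_{C'}b(C')\le k|J^+|\le4k|J|$ gives~\eqref{eq:S}.

Every edge lies in at most $d$ composite cells, so their lengths sum to at most $d\ell$. The lemma now follows from~\eqref{eq:S} with $J=I$.
\end{proof}

A \emph{divisible job} consists of a vertex of $B$, a list of $w\ge1$ \emph{units}, and an integer \emph{setup cost} $h\ge0$. For a nonempty interval $I$ of the list, let $\ends(I)\in\{0,1,2\}$ be the number of the conditions ``$I$ omits the first unit'' and ``$I$ omits the last unit'' that hold. The agent can execute the units of $I$ by staying at the vertex for
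\[
|I|+\ends(I)\cdot h
\]
consecutive steps. Thus the whole job takes $w$ steps, and a proper prefix or suffix costs $h$ extra steps.

The next lemma is the central step. What matters is that the lengths $w_i$ have coefficient exactly $1$ and the setup costs have coefficient less than $1$.

\begin{lemma}\label{lem:lossless}
Let $A=9\alpha\gamma+16\alpha+\beta+2d+3$. Consider divisible jobs in $B$ with lengths $w_i$ and setup costs $h_i$. Starting at any time and at any vertex of $B$, the agent can execute all their units and finish at any prescribed vertex of $B$ within
\[
\sum_iw_i+\frac12\sum_ih_i+A\ell
\]
steps.
\end{lemma}
\begin{proof}
Put $H=\sum_ih_i$. At most $16\alpha$ jobs have $h_i>H/(16\alpha)$. Execute each of them on its own, in $\ell+w_i$ steps. From now on we consider only the other jobs, and insert them into the tour as before.

\emph{The timetable.} Follow the tour, giving each edge one step and job $i$ a slot of $w_i+\lfloor h_i/4\rfloor$ steps. At the end of each composite cell $C$, add $2|C|$ steps of waiting at its last vertex. This defines a cyclic timetable whose period $N$ satisfies
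\[
\ell\le N\le\sum_{\text{remaining }i}w_i+\frac H4+(2d+1)\ell .
\]
Reserve $\ell$ steps for repositioning. During the next $N$ steps, a virtual agent runs through the timetable once, starting from a uniformly random phase and ignoring whether edges are present.

\emph{Detours.} The real agent starts with the virtual agent and copies it whenever possible. Suppose that it is not on a detour and the virtual agent uses an absent edge $e$ at step $t$. Let $C=C(e,t)$. Because of the waiting period at the end of $C$, the virtual agent is still in $V(C)$ after the steps $t,\dots,t+2|C|-1$. Since $C$ is not bad at $t$, Lemma~\ref{lem:reach} lets the real agent use these steps to move to the same vertex. We call these steps a \emph{detour}. A detour still in progress after the $N$ steps is cut short.

The virtual agent uses each edge leaf exactly once, at a uniformly random one of the $N$ steps. By Lemma~\ref{lem:detours}, the expected total length of the detours is at most $\gamma\ell$. Fix a phase for which it is at most $\gamma\ell$. Let $\mu_i$ be the number of steps in the slot of job $i$ that belong to detours. Then $\sum_i\mu_i\le\gamma\ell$.

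\emph{The unfinished work.} Detours begin only at edge steps. Hence, whenever the virtual agent stays in a slot, the real agent misses only an initial part of this stay.

Consider first a job $i$ whose slot is not split by the starting phase. The real agent stays at its vertex for $w_i+\lfloor h_i/4\rfloor-\mu_i$ consecutive steps. If $\mu_i\le h_i/4$, it executes the whole job. Otherwise it executes the first $\max\{0,w_i-\mu_i-h_i\}$ units. The remaining units form a suffix of length at most $\mu_i+h_i$. They can be executed in one stay of at most $\mu_i+2h_i\le9\mu_i$ steps.

At most one job $i$ has its slot split by the starting phase. For this job the real agent has two stays, of total length at least $w_i-\mu_i$. It executes a longest possible prefix in one stay and a longest possible suffix in the other. The remaining units form an interval of length at most $\mu_i+2h_i$. They can be executed in one stay of at most $\mu_i+4h_i\le\mu_i+H/(4\alpha)$ steps.

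Thus the unfinished work is a set of ordinary jobs of total duration at most $9\gamma\ell+H/(4\alpha)$. By Lemma~\ref{lem:lossy}, it takes at most $(9\alpha\gamma+\beta)\ell+H/4$ steps. Finally, reposition to the prescribed vertex. In total we have used at most
\[
\sum_iw_i+\frac H4+\frac H4+\bigl(16\alpha+1+(2d+1)+9\alpha\gamma+\beta+1\bigr)\ell
\]
steps, as claimed.
\end{proof}

\subsection{Combining the blocks}\label{sec:combine}

Let $r$ be the starting vertex. For each block $B$, let $r_B$ be its vertex closest to $r$ in $G$. The \emph{children} of $B$ are the blocks $B'$ with $r_{B'}\in V(B)\setminus\{r_B\}$. This arranges the blocks into a forest, whose roots are the blocks containing $r$.

Working upwards from the leaves, we define an \emph{overhead} $o(B)$ and a setup cost $h(B)$. If $B$ has children, call one child with the largest value of $h$ \emph{heavy}, and call the others \emph{light}. With $A$ as in Lemma~\ref{lem:lossless}, put
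\[
o(B)=(A+3)\ell_B+\Bigl\lceil\frac12\sum_{B'\text{ light child of }B}h(B')\Bigr\rceil,
\qquad
h(B)=o(B)+\max_{B'\text{ child of }B}h(B'),
\]
where an empty maximum is $0$.

We also define a list of units for $B$. It starts with $o(B)$ dummy units. These are followed by one unit for each vertex of $V(B)\setminus\{r_B\}$, and then by the lists of the children, one after another. Let $w(B)$ be the length of this list. The next lemma says that the branch starting at $B$ behaves like a divisible job at $r_B$.

\begin{lemma}\label{lem:branch}
Let $I$ be a nonempty interval of the list of $B$. For every starting time, there is a temporal walk from $r_B$ to $r_B$ that takes at most $|I|+\ends(I)\,h(B)$ steps and visits every vertex whose unit lies in $I$.
\end{lemma}
\begin{proof}
We use induction from the leaves upwards. For each child $B'$ whose list meets $I$, let $I_{B'}$ be the intersection, viewed as an interval of the list of $B'$. At most one of these intervals omits the first unit of its list, and then $I$ omits the first unit of the list of $B$. The same holds for last units. Hence $\sum_{B'}\ends(I_{B'})\le\ends(I)$.

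Among these children, first treat the heavy child and those with $\ends(I_{B'})>0$. There are at most three of them. For each, reposition to $r_{B'}$ and apply the induction hypothesis to $I_{B'}$.

Every other child $B'$ that meets $I$ is light, and its whole list lies in $I$. Regard it as a divisible job at $r_{B'}$ with length $w(B')$ and setup cost $h(B')$. Regard each vertex of $V(B)\setminus\{r_B\}$ whose unit lies in $I$ as a divisible job of length $1$ and setup cost $0$. Apply Lemma~\ref{lem:lossless} to these jobs, finishing at $r_B$. Then replace every stay that executes units of a child by the closed walk from the induction hypothesis, followed by waiting if necessary. This is possible because the induction hypothesis holds for every starting time.

Let $m$ be the number of units of $I$ other than the dummy units of $B$ itself. The resulting walk takes at most
\[
m+\ends(I)\max_{B'}h(B')+o(B)
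\]
steps. If $\ends(I)=0$, then $I$ is the whole list and this equals $|I|$. If $\ends(I)\ge1$, it is at most $|I|+\ends(I)\,h(B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tours}]
Apply Lemma~\ref{lem:branch} to the whole list of each block containing $r$, in turn. Every vertex other than $r$ has exactly one unit in these lists. So this explores $\cG$ in at most $n-1+\Omega$ steps, where $\Omega=\sum_Bo(B)$.

For any block $B'$, the number $h(B')$ is the sum of the overheads along the path that starts at $B'$ and keeps moving to the heavy child. The paths that start at different light children are disjoint. Hence the values $h(B')$ of all light children, over the whole forest, sum to at most $\Omega$. The definition of $o(B)$ now gives
\[
\Omega\le(A+4)\sum_B\ell_B+\frac\Omega2,
\qquad\text{so}\qquad
\Omega\le2(A+4)\sum_B\ell_B .
\]
Also $n-1=\sum_B(|V(B)|-1)\le\sum_B\ell_B$. By Lemma~\ref{lem:lossy}, we have $A=(2k)^{O(d^2)}$ in general. If $d=1$, then $\gamma=24k$ and $A=O(k\log(2k))$.
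\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:local}]
The edges of $T$ in a block $B$ form a spanning tree of $B$. A depth-first tour of this tree uses each of its edges twice. Making all traversals children of a single root gives a $(2k,1)$-tour of length $2(|V(B)|-1)$. These lengths sum to $2(n-1)$, and Theorem~\ref{th:tours} applies.
\end{proof}

\section{Bonds and the dichotomy}\label{sec:bonds}

\subsection{Small bonds give tours}

The \emph{deletion depth} $\delta(G)$ is defined recursively. It is $0$ if $G$ is a forest. If $G$ is $2$-connected, it is $1+\min_e\delta(G-e)$. Otherwise it is the maximum deletion depth of a block of $G$. Up to an additive constant, this is the deletion depth of the cycle matroid~\cite{DOO95,DKO20}.

The next lemma is the graphic case of a known result on matroids, which rests on a theorem of Seymour; see~\cite{DOO95,DKO20}. We include a short proof.

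\begin{lemma}\label{lem:depth}
If every bond of $G$ has at most $b$ edges, then $\delta(G)\le b(b+1)/2$.
\end{lemma}
\begin{proof}
First, $\delta(G)\le|F|+\delta(G-F)$ for every $F\subseteq E(G)$. This follows by induction on $|E(G)|$: treat the blocks separately, and in a $2$-connected block that meets $F$, delete an edge of $F$ first.

We now use induction on $b$, the case $b=0$ being trivial. A bond of a block is a bond of the graph. So we may assume that $G$ is $2$-connected and has a bond $F$ of size $b$, with sides $X$ and $Y$. It suffices to show that all bonds of $G-F$ have fewer than $b$ edges. Write $e(\cdot,\cdot)$ for the number of edges between two sets. Suppose that, say, $G[X]$ has a bond with sides $X_1,X_2$ and $e(X_1,X_2)\ge b$.

If both $X_1$ and $X_2$ have a neighbour in $Y$, then $(X_1,X_2\cup Y)$ gives a bond with more than $b$ edges, a contradiction. So assume that $X_2$ has no neighbour in $Y$. No single vertex of $X_1$ separates $X_2$ from $Y$. By Menger's theorem, $G[X_1]$ therefore contains two disjoint paths, each having a neighbour in $X_2$ and a neighbour in $Y$. Extend them to a partition of $X_1$ into connected sets $P$ and $Q$. Then $(X_2\cup P,\,Q\cup Y)$ and $(X_2\cup Q,\,P\cup Y)$ both give bonds of $G$. Their sizes sum to
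\[
e(X_2,X_1)+e(X_1,Y)+2e(P,Q)\ge2b+2,
\]
which is again a contradiction.
\end{proof}

For a subgraph $D$ of the underlying graph, let $\df_t(D)$ be one less than the number of components of $(V(D),E(D)\cap E(G_t))$.

\begin{lemma}\label{lem:tour}
Let $D$ be a single edge or a $2$-connected subgraph of the underlying graph. Suppose that $\delta(D)\le h$ and $\df_t(D)\le\kappa$ for all $t$. Let $x,y\in V(D)$, where $x\ne y$ if $D$ is a single edge. Then $D$ contains a $3(\kappa+h)$-deficient nested walk from $x$ to $y$ with vertex set $V(D)$, height at most $h$, and length at most $3^h(|V(D)|-1)$.
\end{lemma}
\begin{proof}
If $D$ is a single edge, traverse it. Otherwise choose an edge $e$ with $\delta(D-e)\le h-1$. Since $D$ is $2$-connected, the blocks of $D-e$ form a chain $Q_1,\dots,Q_m$. That is, there are distinct vertices $v_0,\dots,v_m$ such that $e=v_0v_m$, the block $Q_i$ contains $v_{i-1}$ and $v_i$, and $v_1,\dots,v_{m-1}$ are the cut vertices of $D-e$. Both $|V(\cdot)|-1$ and $\df_t(\cdot)$ are additive over blocks. In particular,
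\[
\sum_i\df_t(Q_i)=\df_t(D-e)\le\kappa+1 .
\]
Move along the chain from $x$ to $v_0$, then from $v_0$ to $v_m$, and then from $v_m$ to $y$. This passes through each $Q_i$ at least once and at most three times, each time between two distinct vertices. Realize each passage by the nested walk that induction on $h$ gives for $Q_i$, with parameters $\kappa+1$ and $h-1$. Make these walks the children of a new root.

The bounds on height and length follow. A child with vertex set $V(Q_i)$ can be broken at step $t$ only if $\df_t(Q_i)\ge1$. So the root has at most $3(\kappa+1)\le3(\kappa+h)$ broken children at any step. The other cells satisfy the required bound by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bond}]
Let $d=b(b+1)/2$. Every block $B$ has $\df_t(B)=0$ for all $t$, and $\delta(B)\le d$ by Lemma~\ref{lem:depth}. If $B$ is $2$-connected, Lemma~\ref{lem:tour} with $x=y$ gives a $(3d,d)$-tour of length at most $3^d(|V(B)|-1)$. If $B$ is a bridge, traversing it twice gives such a tour. By Theorem~\ref{th:tours}, $\cG$ can be explored in $(6d)^{O(d^2)}\,3^d\,n=2^{O(b^4\log b)}\,n$ steps.
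\end{proof}

\subsection{A large bond gives a hard instance}

The following construction uses the halving idea of the lower bounds in~\cite{EHK21,ES22}.

\begin{lemma}\label{lem:lower}
Let $H$ be a connected graph with a bond of size $b\ge3$, and let $n\ge2(|V(H)|+b)$. There is an $n$-vertex always-connected temporal graph of arbitrarily large lifetime whose underlying graph is a subdivision of $H$ and whose exploration takes more than $\frac n2\lfloor\log_2(b-1)\rfloor$ steps.
\end{lemma}
\begin{proof}
Let $X,Y$ be the sides of the bond, and put $s=\lfloor\log_2(b-1)\rfloor$. Subdivide $2^s$ edges of the bond once each, and name the new vertices $z_a$ for $a\in\{0,1\}^s$. Replace one further edge of the bond by a path $P$ with $M=n-|V(H)|-2^s\ge n/2$ internal vertices.

There are $s$ phases of $M$ steps each. Throughout phase $i$, the snapshot consists of $H[X]$, $H[Y]$, $P$, and one edge at each $z_a$. This edge leads to $X$ if $a_i=0$ and to $Y$ if $a_i=1$. All these snapshots are connected. After the last phase, all edges of the subdivision are present.

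During phase $i$, vertices $z_a$ and $z_{a'}$ with $a_i\ne a'_i$ are at distance more than $M$. So, for any agent, there is a bit $x_i$ such that every $z_a$ that it occupies in phase $i$, including at the start of the phase, has $a_i=x_i$. The vertex indexed by $(1-x_1,\dots,1-x_s)$ is therefore not visited in the first $sM$ steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dichotomy}]
Theorem~\ref{th:bond} shows that (ii) implies (i). Lemma~\ref{lem:lower} shows that (i) implies (ii), since $\cC$ is subdivision-closed.

If a graph in $\cC$ has a bond of size $t$, then subdividing the edges of this bond gives a graph in $\cC$ with a $K_{2,t}$ minor. Conversely, suppose that a connected graph has a $K_{2,t}$ minor. Extend the branch sets to a partition of all vertices into connected sets. The edges leaving the branch set of one vertex in the part of size two then form a bond of size at least $t$. So (ii) and (iii) are equivalent.

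Finally, if (iii) fails and $\cC$ is closed under connected minors, then $K_{2,t}\in\cC$ for all $t$. This graph has $t+2$ vertices and a bond of size $t$. For large $n$, Lemma~\ref{lem:lower} with $t=\lfloor n/5\rfloor$ gives the bound $\Omega(n\log n)$.
\end{proof}

\section{Computing the schedules}

The proofs give deterministic polynomial-time algorithms when $T$ is given in Theorem~\ref{th:local}, and when $b$ is fixed in Theorem~\ref{th:bond}.

In the first case the tours come from depth-first search. In the second case a largest bond can be found by exhaustive search, so the proofs of Lemmas~\ref{lem:depth} and~\ref{lem:tour} construct the tours. In both cases $d$ is a constant, and all durations are polynomial in $n$.

Every random choice in Section~\ref{sec:bound} is the phase of a timetable of polynomial period. The quality of a phase depends only on the snapshots and on the numerical parameters of the jobs. We can therefore try all phases without constructing the walks that realize the jobs. Repositionings and detours are found by growing the reachable set as in Lemma~\ref{lem:reach}. The recursion in Lemma~\ref{lem:windows} has constant depth.

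It remains to bound the recursion in Lemma~\ref{lem:branch}. We may replace repeated executions of a unit by waiting. The intervals passed to a block $B$ in different recursive calls are then disjoint and nonempty, so there are at most $w(B)$ such calls.

\section{Conclusion}

For subdivision-closed classes of underlying graphs, linear-time temporal exploration is governed by the size of the largest bond. Bounded bonds give $O(n)$ steps, and otherwise no linear bound holds. The upper bound does not require few disruptions in total. It is enough that they are few in each block, or in each cell of a tour of bounded height. In particular, temporal cacti are explored within a constant factor of static ones.

Several problems remain. The constant that multiplies $n$ for bonds of size $b$ lies between $\Omega(\log b)$ and $2^{O(b^4\log b)}$, and it would be good to know whether it is polynomial in $b$. Our characterization uses closure under subdivision. It does not decide whether the $2\times n$ grid, or the class of outerplanar graphs, is linearly explorable: these graphs exclude $K_{2,3}$ as a minor but have large bonds. Finally, we do not narrow the gap between $\Omega(n\log n)$ and $O(n\log^3n)$ for general sparse underlying graphs.

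\end{document}
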